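\documentclass[oneside,english]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Scattering for NLS with a repulsive potential]{A short proof of scattering for NLS with a repulsive potential on the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Lafontaine's theorem on $H^1$ scattering for the defocusing, mass-supercritical nonlinear Schr\"odinger equation on the line with a non-negative, repulsive potential. Concentration-compactness is replaced by a single monotonicity formula, in which the momentum density at $x$ is weighted by the mass between $-x$ and $x$. The proof also bounds the scattering norm polynomially in the mass and the energy.
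\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This note concerns the long time behavior of the solutions of
\begin{equation}\label{eq:nls}
i\partial_t u+\Delta u-Vu=|u|^{\alpha}u,\qquad u(0)=\varphi\in H^1(\R),
\end{equation}
where $\alpha>4$ and $V\geq0$ is a bounded potential. These solutions are global, and their mass and energy
\[
M=\int|u|^2,\qquad
E=\frac12\int|u_x|^2+\frac12\int V|u|^2+\frac1{\alpha+2}\int|u|^{\alpha+2}
\]
do not depend on time. If $V$ belongs to $L^1_1(\R)$, the space of functions integrable against $1+|x|$, then by a theorem of Goldberg and Schlag \cite{GS} the linear flow disperses at the same rate as the free one.

For $V=0$, scattering in $H^1$ is due to Nakanishi \cite{N}. Much shorter proofs were later found by Colliander, Holmer, Visan and Zhang \cite{CHVZ}, Colliander, Grillakis and Tzirakis \cite{CGT}, and Planchon and Vega \cite{PV1}. They use one dimensional versions of the interaction Morawetz estimate of \cite{CKSTT}. For repulsive potentials, Lafontaine \cite{L} obtained the following result, of which we give a new proof.

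\begin{thm}\label{thm:main}
Assume that $\alpha>4$, that $V,V'\in L^1_1(\R)$, and that $V\geq0$ and $xV'\leq0$. Then every solution $u\in C(\R,H^1(\R))$ of \eqref{eq:nls} scatters in $H^1(\R)$. More precisely, there are unique $\varphi_\pm,\psi_\pm\in H^1(\R)$ such that
\[
\Vert u(t)-e^{-it(-\Delta+V)}\varphi_\pm\Vert_{H^1}\underset{t\to\pm\infty}{\longrightarrow}0
\quad\text{and}\quad
\Vert u(t)-e^{it\Delta}\psi_\pm\Vert_{H^1}\underset{t\to\pm\infty}{\longrightarrow}0 .
\]
\end{thm}

The only earlier proof that we know of is the original one. It follows the method of Kenig and Merle \cite{KM}, as adapted to the Dirac potential by Banica and Visciglia \cite{BV}. It requires a profile decomposition, a stability theory, Nakanishi's theorem for the profiles escaping to infinity, the extraction of a critical element and a rigidity argument. None of these is used here.

Interaction estimates are not directly available because the equation is not translation invariant. In higher dimensions, the resulting error can be controlled by a separate Lin--Strauss estimate (see for instance Dinh \cite{D}), but the standard form of that estimate fails on the line. Soffer and Stewart \cite{SS} prove an interaction estimate on the line without repulsivity, but only in a region $|x|\geq t^\beta$. Baker and Murphy \cite{BM} meet the same obstruction for a repulsive coefficient in front of the nonlinearity, and turn to concentration-compactness.

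The obstruction can be seen as follows. If the momentum density is integrated against a weight $m$, the potential contributes $-2\int mV'|u|^2$ to the time derivative. This is non-negative as soon as $m$ has the sign of $x$. The usual interaction weight $\int\sgn(x-y)|u(t,y)|^2dy$ changes sign at the median of the mass, which need not be the origin. We use its odd part,
\begin{equation}\label{eq:m}
m(t,x)=\int_{-x}^{x}|u(t,y)|^2\,dy .
\end{equation}
This weight has the sign of $x$, and it still gives a monotone quantity. We deduce that $u\in L^6_tL^\infty_x$, and scattering follows in a few lines.

In terms of bilinear virial identities, \eqref{eq:m} amounts to replacing $|x-y|$ by $|x-y|+|x+y|$. This symmetrization is due to Planchon and Vega \cite{PV2}, who introduced it for NLS outside a star-shaped obstacle in the plane. There it reduces the size of the boundary term, which is then controlled by a second Morawetz estimate in dimension four. Our observation is that, for a repulsive potential on the line, the corresponding term has a sign and can be dropped. The rest of the computation is in the spirit of \cite{CGT,PV1}, and the passage from a space-time bound to scattering is a standard argument, close to the one in \cite{PV2}.

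\begin{rem}
The proof bounds $\Vert u\Vert_{L^\alpha_tL^\infty_x}$ polynomially in $M$ and $E$; see Proposition \ref{prop:bound}. It includes the case $V=0$.
\end{rem}

\begin{rem}
The decay of $V$ is used only in the two linear statements, Propositions \ref{prop:str} and \ref{prop:lin}. The first is needed only for $4<\alpha<6$, and the second only to produce $\psi_\pm$. Hence, for $\alpha\geq6$, the proof gives the existence of $\varphi_\pm$ for every bounded $V\geq0$ with $V'\in L^1$ and $xV'\leq0$, without any dispersive estimate.
\end{rem}

\subsection*{Notations}
Throughout, $\alpha$ and $V$ are as in Theorem \ref{thm:main}, and $A=-\Delta+V$. Function spaces and integrals without a specified domain are over $\R$, and $L^pL^r$ stands for $L^p(\R,L^r(\R))$. The reflection of a function is $\tilde f(x)=f(-x)$. The constants implicit in $\lesssim$ depend only on $\alpha$ and $V$.

\section{Preliminaries}

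This section collects standard facts. Since $V\in W^{1,1}\subset L^\infty$ and $V\geq0$, the operator $A$ is self-adjoint and non-negative with domain $H^2$. For $k=1,2$, the norm $\Vert(1+A)^{k/2}f\Vert_{L^2}$ is equivalent to $\Vert f\Vert_{H^k}$ and is preserved by $e^{-itA}$. Thus $e^{-itA}$ is a strongly continuous group on $H^k$, and
\begin{equation}\label{eq:group}
\Vert e^{-itA}f\Vert_{H^k}\lesssim\Vert f\Vert_{H^k},\qquad t\in\R,\quad k=1,2 .
\end{equation}
As $V\in L^1$, the spectrum of $A$ is purely absolutely continuous in $(0,\infty)$; this classical fact is recalled in \cite[Section 1]{GS}. Zero is not an eigenvalue, because $(Af,f)\geq\Vert f'\Vert_{L^2}^2$. Therefore $P_{ac}(A)$ is the identity.

\subsection{Strichartz estimate}

As in \cite{L}, we rely on the following linear result.

\begin{thm*}[Goldberg--Schlag {\cite[Theorem 1]{GS}}]
Let $V\in L^1_1$ be real valued, and let $f_\pm$ be the solutions of $f''=Vf$ that tend to $1$ at $\pm\infty$. If their Wronskian is not zero, then
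$\Vert e^{-itA}P_{ac}(A)\Vert_{L^1\to L^\infty}\lesssim|t|^{-1/2}$.
\end{thm*}

\begin{prop}\label{prop:str}
There is a constant $S=S(V)$ such that, for all $f\in L^2$,
\begin{equation}\label{eq:str}
\Vert e^{-itA}f\Vert_{L^4L^\infty}\leq S\Vert f\Vert_{L^2}.
\end{equation}
\end{prop}

\begin{proof}
Suppose that the Wronskian vanishes. Then $f_+$ is a multiple of $f_-$, so it is bounded. Since $(|f_+|^2)''=2|f_+'|^2+2V|f_+|^2\geq0$, the function $|f_+|^2$ is bounded and convex, hence constant. This forces $V=0$, for which the dispersive estimate follows from the explicit kernel. So $\Vert e^{-itA}\Vert_{L^1\to L^\infty}\lesssim|t|^{-1/2}$ in all cases. By the Hardy--Littlewood--Sobolev inequality, $F\mapsto\int e^{-i(t-s)A}F(s)\,ds$ is bounded from $L^{4/3}L^1$ to $L^4L^\infty$, and \eqref{eq:str} follows by the $TT^\star$ argument.
\end{proof}

\subsection{Linear scattering}

The next statement shows that the two forms of scattering in Theorem \ref{thm:main} are equivalent. We deduce it from the Kuroda--Birman theorem \cite[Theorem XI.9]{RS}: if $A$ and $B$ are self-adjoint and $(B+i)^{-1}-(A+i)^{-1}$ is trace class, then $e^{itB}e^{-itA}P_{ac}(A)$ and $e^{itA}e^{-itB}P_{ac}(B)$ have strong limits as $t\to\pm\infty$.

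\begin{prop}\label{prop:lin}
For every $f\in H^1$, both $e^{-it\Delta}e^{-itA}f$ and $e^{itA}e^{it\Delta}f$ have limits in $H^1$ as $t\to\pm\infty$.
\end{prop}

\begin{proof}
Take $B=-\Delta$. The operator $V^{1/2}(1-\Delta)^{-1}$ is Hilbert--Schmidt, since its kernel $\frac12V(x)^{1/2}e^{-|x-y|}$ is in $L^2(\R^2)$. The resolvents of $A$ and $B$ map $L^2$ boundedly into $H^2$, so
\[
(B+i)^{-1}-(A+i)^{-1}=\big(V^{1/2}(A-i)^{-1}\big)^{*}\,V^{1/2}(B+i)^{-1}
\]
is a product of two Hilbert--Schmidt operators. Hence the limits exist in $L^2$. If $f\in H^2$, both families are bounded in $H^2$ by \eqref{eq:group}, so they converge in $H^1$ by interpolation. The general case follows by density and \eqref{eq:group}.
\end{proof}

\subsection{The Cauchy problem}\label{sec:cauchy}

For $k=1,2$, the map $f\mapsto|f|^\alpha f$ is Lipschitz on bounded subsets of $H^k$, and
\begin{equation}\label{eq:tame}
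\big\Vert|f|^\alpha f\big\Vert_{H^k}\lesssim\Vert f\Vert_{L^\infty}^\alpha\Vert f\Vert_{H^k}.
\end{equation}
For $k=2$ this uses $\Vert f'\Vert_{L^4}^2\lesssim\Vert f\Vert_{L^\infty}\Vert f''\Vert_{L^2}$. Together with \eqref{eq:group}, these facts allow one to solve
\begin{equation}\label{eq:duhamel}
u(t)=e^{-i(t-a)A}u(a)-i\int_a^te^{-i(t-s)A}\big(|u|^\alpha u\big)(s)\,ds
\end{equation}
by contraction, and they give the usual well-posedness theory (see \cite{C}). For each $\varphi\in H^1$ there is a unique solution $u\in C(\R,H^1)$, and it conserves $M$ and $E$. The map $\varphi\mapsto u$ is continuous from $H^1$ to $C([-T,T],H^1)$ for every $T$. If $\varphi\in H^2$, then $u\in C(\R,H^2)\cap C^1(\R,L^2)$. The conservation laws give
\begin{equation}\label{eq:apriori}
\Vert u_x(t)\Vert_{L^2}^2\leq2E,\qquad
\Vert u(t)\Vert_{L^\infty}^2\leq\Vert u(t)\Vert_{L^2}\Vert u_x(t)\Vert_{L^2}\leq(2ME)^{1/2}.
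\end{equation}

\section{Interaction Morawetz estimate}

The following estimate is the core of the proof.

\begin{prop}\label{prop:mor}
Every solution $u\in C(\R,H^1)$ of \eqref{eq:nls} satisfies
\begin{equation}\label{eq:mor}
\int\Vert u(t)\Vert_{L^\infty}^6\,dt\leq\Lambda:=9M^{5/2}(2E)^{1/2}.
\end{equation}
\end{prop}

\begin{proof}
It suffices to bound the integral over $[-T,T]$ for each $T$. By continuous dependence, we may then assume that $u\in C(\R,H^2)\cap C^1(\R,L^2)$. Set
\[
\rho=|u|^2,\qquad j=2\im(\bar uu_x),\qquad\sigma=\rho+\tilde\rho,
\]
and
\[
m(t,x)=\int_{-x}^x\rho(t,y)\,dy,\qquad I(t)=\int m(t,x)j(t,x)\,dx .
\]
We have $\rho\in C^1(\R,L^1)$ and $\rho_t=-j_x$. Hence $m\in C^1(\R,L^\infty)$, and
\begin{equation}\label{eq:mprop}
m_x=\sigma,\qquad m_t=-(j-\tilde\jmath),\qquad xm\geq0,\qquad|m|\leq M .
\end{equation}
In particular, by \eqref{eq:apriori},
\begin{equation}\label{eq:Ibound}
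|I(t)|\leq2M\Vert u\Vert_{L^2}\Vert u_x\Vert_{L^2}\leq2M^{3/2}(2E)^{1/2}.
\end{equation}

\textbf{The virial identity.}
Differentiate $I$, and integrate by parts in the term containing $u_{xt}$. This gives
\[
I'=\int m_tj+2\im\int(2mu_x+m_xu)\,\bar u_t .
\]
(When the integration by parts is performed on difference quotients, only $u_t\in L^2$ is needed.) Write $W=V+|u|^\alpha$, so that $\bar u_t=-i(\bar u_{xx}-W\bar u)$. Then
\[
I'=\int m_tj-2\re\int(2mu_x+m_xu)\,\bar u_{xx}+2\int W\,(m\rho)_x .
\]
Integrating by parts once in each term, we find
\begin{align*}
-4\re\int mu_x\bar u_{xx}&=2\int m_x|u_x|^2,\\
-2\re\int m_xu\bar u_{xx}&=2\int m_x|u_x|^2+\int m_{xx}\rho_x,\\
2\int W\,(m\rho)_x&=-2\int mV'\rho-2\int m\rho\,(\rho^{\alpha/2})_x .
\end{align*}
There are no boundary terms, since $u\in H^2$, $m_x\in H^2$, and $m$ and $W$ are bounded. Finally $\rho\,(\rho^{\alpha/2})_x=\frac{\alpha}{\alpha+2}(|u|^{\alpha+2})_x$. One more integration by parts and \eqref{eq:mprop} give
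\begin{equation}\label{eq:virial}
\begin{split}
I'={}&\Big(4\int\sigma|u_x|^2-\int(j-\tilde\jmath)\,j\Big)+\int\sigma_x\rho_x\\
&+\frac{2\alpha}{\alpha+2}\int\sigma|u|^{\alpha+2}-2\int mV'\rho .
\end{split}
\end{equation}

\textbf{Monotonicity.}
The two terms on the second line of \eqref{eq:virial} are non-negative, the last one because $xm\geq0$ and $xV'\leq0$. On the first line, we average each integral with the one obtained by the change of variable $x\mapsto-x$. Since $\sigma$ is even and $j-\tilde\jmath$ is odd, the bracket equals
\[
\frac12\int\Big(4\sigma(x)\big(|u_x(x)|^2+|u_x(-x)|^2\big)-\big(j(x)-j(-x)\big)^2\Big)dx .
\]
The integrand is non-negative, by the Cauchy--Schwarz inequality in $\R^2$:
\begin{align*}
|j(x)-j(-x)|&\leq2|u(x)||u_x(x)|+2|u(-x)||u_x(-x)|\\
&\leq2\sigma(x)^{1/2}\big(|u_x(x)|^2+|u_x(-x)|^2\big)^{1/2}.
\end{align*}
The same change of variable shows that $\int\sigma_x\rho_x=\int\sigma_x(\tilde\rho)_x=\frac12\int\sigma_x^2$. Therefore
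\begin{equation}\label{eq:monotone}
I'(t)\geq\frac12\Vert\sigma_x(t)\Vert_{L^2}^2 .
\end{equation}

\textbf{Conclusion.}
We have $|u|^2\leq\sigma$ and $\int\sigma=2M$, so
\[
\Vert u\Vert_{L^\infty}^3\leq\Vert\sigma^{3/2}\Vert_{L^\infty}
\leq\frac12\int\big|(\sigma^{3/2})_x\big|
=\frac34\int\sigma^{1/2}|\sigma_x|
\leq\frac34(2M)^{1/2}\Vert\sigma_x\Vert_{L^2}.
\]
With \eqref{eq:monotone}, this gives $\Vert u(t)\Vert_{L^\infty}^6\leq\frac94M\,I'(t)$. Integrating over $[-T,T]$ and using \eqref{eq:Ibound}, we obtain \eqref{eq:mor}.
\end{proof}

\section{Scattering}

It remains to replace the exponent $6$ by $\alpha$.

\begin{prop}\label{prop:bound}
Every solution $u\in C(\R,H^1)$ of \eqref{eq:nls} satisfies
\[
\int\Vert u(t)\Vert_{L^\infty}^\alpha\,dt\leq
\begin{cases}
(2ME)^{\frac{\alpha-6}4}\Lambda&\text{if }\alpha\geq6,\\[3pt]
1+(4S^2M)^{\frac{2(6-\alpha)}{\alpha-4}}\Lambda&\text{if }4<\alpha<6 .
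\end{cases}
\]
\end{prop}

\begin{proof}
We may assume that $u\neq0$. Let $\theta(t)=\Vert u(t)\Vert_{L^\infty}$, which is a continuous function. For $\alpha\geq6$, the bound follows from \eqref{eq:apriori} and \eqref{eq:mor}.

Let $4<\alpha<6$, and let $[a,b]$ be an interval such that $\int_a^b\theta^\alpha=1$. By \eqref{eq:duhamel}, Minkowski's inequality and \eqref{eq:str},
\[
\Vert\theta\Vert_{L^4(a,b)}\leq S\Vert u(a)\Vert_{L^2}+S\int_a^b\theta(s)^\alpha\Vert u(s)\Vert_{L^2}\,ds=2SM^{1/2}.
\]
H\"older's inequality then gives
\[
1=\int_a^b\theta^\alpha
\leq\Big(\int_a^b\theta^4\Big)^{\frac{6-\alpha}2}\Big(\int_a^b\theta^6\Big)^{\frac{\alpha-4}2}
\leq(4S^2M)^{6-\alpha}\Big(\int_a^b\theta^6\Big)^{\frac{\alpha-4}2},
\]
that is,
\[
\int_a^b\theta^6\geq\delta:=(4S^2M)^{-\frac{2(6-\alpha)}{\alpha-4}}.
\]
If $n$ is a positive integer with $n<\int\theta^\alpha$, there are $n$ such intervals with disjoint interiors, and \eqref{eq:mor} gives $n\delta\leq\Lambda$. Hence $\int\theta^\alpha\leq1+\Lambda/\delta$.
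\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{eq:duhamel}, \eqref{eq:group}, \eqref{eq:tame} and \eqref{eq:apriori}, for $a<b$,
\[
\Vert e^{ibA}u(b)-e^{iaA}u(a)\Vert_{H^1}\lesssim(M+2E)^{1/2}\int_a^b\Vert u(s)\Vert_{L^\infty}^\alpha\,ds .
\]
By Proposition \ref{prop:bound}, $e^{itA}u(t)$ therefore has limits $\varphi_\pm$ in $H^1$ as $t\to\pm\infty$. By \eqref{eq:group}, it follows that $\Vert u(t)-e^{-itA}\varphi_\pm\Vert_{H^1}\to0$.

Let $\psi_\pm$ be the limit in $H^1$ of $e^{-it\Delta}e^{-itA}\varphi_\pm$ as $t\to\pm\infty$, given by Proposition \ref{prop:lin}. Since $e^{it\Delta}$ is an isometry of $H^1$, we also have $\Vert u(t)-e^{it\Delta}\psi_\pm\Vert_{H^1}\to0$. Both groups are unitary on $L^2$, so $\varphi_\pm$ and $\psi_\pm$ are unique.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BM} L. Baker and J. Murphy, \emph{Scattering for the $1d$ NLS with inhomogeneous nonlinearities}, arXiv:2509.13438.

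\bibitem{BV} V. Banica and N. Visciglia, \emph{Scattering for NLS with a delta potential}, J. Differential Equations \textbf{260} (2016), 4410--4439.

\bibitem{C} T. Cazenave, \emph{Semilinear Schr\"odinger equations}, Courant Lecture Notes in Mathematics 10, American Mathematical Society, 2003.

\bibitem{CGT} J. Colliander, M. Grillakis and N. Tzirakis, \emph{Tensor products and correlation estimates with applications to nonlinear Schr\"odinger equations}, Comm. Pure Appl. Math. \textbf{62} (2009), 920--968.

\bibitem{CHVZ} J. Colliander, J. Holmer, M. Visan and X. Zhang, \emph{Global existence and scattering for rough solutions to generalized nonlinear Schr\"odinger equations on $\R$}, Commun. Pure Appl. Anal. \textbf{7} (2008), 467--489.

\bibitem{CKSTT} J. Colliander, M. Keel, G. Staffilani, H. Takaoka and T. Tao, \emph{Global existence and scattering for rough solutions of a nonlinear Schr\"odinger equation on $\R^3$}, Comm. Pure Appl. Math. \textbf{57} (2004), 987--1014.

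\bibitem{D} V. D. Dinh, \emph{On nonlinear Schr\"odinger equations with repulsive inverse-power potentials}, arXiv:1812.08405.

\bibitem{GS} M. Goldberg and W. Schlag, \emph{Dispersive estimates for Schr\"odinger operators in dimensions one and three}, Comm. Math. Phys. \textbf{251} (2004), 157--178.

\bibitem{KM} C. E. Kenig and F. Merle, \emph{Global well-posedness, scattering and blow-up for the energy-critical, focusing, non-linear Schr\"odinger equation in the radial case}, Invent. Math. \textbf{166} (2006), 645--675.

\bibitem{L} D. Lafontaine, \emph{Scattering for NLS with a potential on the line}, Asymptot. Anal. \textbf{100} (2016), 21--39.

\bibitem{N} K. Nakanishi, \emph{Energy scattering for nonlinear Klein--Gordon and Schr\"odinger equations in spatial dimensions 1 and 2}, J. Funct. Anal. \textbf{169} (1999), 201--225.

\bibitem{PV1} F. Planchon and L. Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009), 261--290.

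\bibitem{PV2} F. Planchon and L. Vega, \emph{Scattering for solutions of NLS in the exterior of a 2D star-shaped obstacle}, Math. Res. Lett. \textbf{19} (2012), 887--897.

\bibitem{RS} M. Reed and B. Simon, \emph{Methods of modern mathematical physics III: Scattering theory}, Academic Press, 1979.

\bibitem{SS} A. Soffer and G. Stewart, \emph{Scattering and localized states for defocusing nonlinear Schr\"odinger equations with potential}, arXiv:2402.11366.

\end{thebibliography}

\end{document}
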